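\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bu}{\boldsymbol u}\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}\newcommand{\bz}{\boldsymbol z}
\newcommand{\bn}{\boldsymbol n}\newcommand{\bt}{\boldsymbol t}
\newcommand{\bff}{\boldsymbol f}\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bV}{\boldsymbol V}\newcommand{\bW}{\boldsymbol W}
\newcommand{\bX}{\boldsymbol X}\newcommand{\bP}{\boldsymbol P}
\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}\newcommand{\Sp}{\mathbb S}
\newcommand{\hK}{\widehat K}\newcommand{\hG}{\widehat\Gamma}
\newcommand{\I}{\mathcal I}\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\dive}{div}

\title{Convergence of the equal-order spectral element method\\
without stabilization on general meshes}
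\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equal-order Gauss--Lobatto discretization of the Stokes problem, known as the $\mathbb P_N$--$\mathbb P_N$ spectral element method, converges without stabilization on all regular quadrilateral and hexahedral meshes when its degree $k$ is at least $3$. This holds although the pair violates the inf-sup condition, and both under mesh refinement and when the degree increases. The $H^1$ error of the velocity is of order $k-1$ on quadrilaterals and on asymptotically affine hexahedra, and of order $k-2$ on general hexahedra. Both orders are sharp, and in three dimensions $3$ is the least degree for which the method converges on all regular meshes. We also show how to filter the pressure, and we obtain convergence to weak solutions of the Navier--Stokes equations. The proofs rest on a local construction of discretely divergence-free approximations.
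\end{abstract}

\section{Introduction}

The slow steady flow of an incompressible fluid with unit viscosity is described by the Stokes system
\begin{equation}\label{pb}
-\Delta\bu+\nabla p=\bff\ \text{ in }\Omega,\qquad
\dive\bu=0\ \text{ in }\Omega,\qquad
\bu=0\ \text{ on }\partial\Omega .
\end{equation}
Here $\bu$ is the velocity, $p$ is the pressure, and we assume that
\begin{equation}\label{hyp:data}
\Omega\subset\mathbb R^d,\ d\in\{2,3\},\text{ is a bounded Lipschitz domain},\qquad
\bff\in H^{-1}(\Omega)^d .
\end{equation}

The simplest conforming discretization of \eqref{pb} uses the same continuous piecewise polynomials for both unknowns. On quadrilaterals and hexahedra, with Gauss--Lobatto nodes and quadrature, this gives the $\mathbb P_N$--$\mathbb P_N$ spectral element method. It needs a single grid, and it is widely used in flow computations, usually together with a time splitting \cite{KIO,DFM}. However, equal-order pairs have spurious pressure modes, so the theory of mixed methods does not apply to them. The usual remedies are to lower the degree of the pressure \cite{HT,BM} or to add a stabilization term \cite{BrPi,GS}.

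It has been observed since the first computations that the velocity may remain accurate when the pressure is not \cite{HT,SGLG}. Proofs of this behaviour are available in special geometries. On a single square or cube, the spurious modes are known and the velocity converges with spectral accuracy, because it can be approximated by exactly divergence-free polynomials \cite{BM}. A two-dimensional multidomain collocation scheme with exactly divergence-free velocities is analysed in \cite{SV}. Unstable pairs with discontinuous pressures are treated on rectangular meshes in \cite{JP}. In \cite{RX}, a $\mathbb P_N$--$\mathbb P_N$ projection method is combined with a pressure filter, and its accuracy is supported by computations only. To our knowledge, it was not known whether the unstabilized equal-order method converges on unstructured meshes for any degree.

We answer this question for meshes of bilinear or trilinear cells. Denote the mesh size by $h$ and the degree by $k$.
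\begin{itemize}
\item If $k\ge3$, the velocity converges in $H^1$ for every $\bff$ as soon as $h/k\to0$. For smooth solutions the error decays faster than any power of $k$. It is $O(h^{k-1})$ on quadrilaterals and asymptotically affine hexahedra, and $O(h^{k-2})$ on general hexahedra (Theorem \ref{thm:stokes}).
\item These orders are attained. In particular the method may fail to converge if $k=1$, or if $k=2$ and $d=3$ (Theorem \ref{thm:sharp}).
\end{itemize}
The only case in which we do not decide convergence on all regular meshes is $d=k=2$. For $k\ge3$ we also prove the convergence of the semi-discrete Navier--Stokes scheme (Theorem \ref{thm:ns}) and an error estimate for a filtered pressure (Theorem \ref{thm:pressure}).

The scheme is presented in Section \ref{sec:scheme}. The convergence study of Section \ref{sec:conv} uses, in place of an inf-sup condition, an interpolator which is only defined on regular divergence-free fields. This technique is used in \cite{EM} for the lowest-order Taylor--Hood element, with a divergence correction adapted from \cite{DST}. The main step is the construction of such an interpolator for the equal-order pair, in Section \ref{sec:interp}. Exactly divergence-free approximations are not needed for it. We use nodal values tangent to the mesh lines, as in the stability proofs for Taylor--Hood elements \cite{BP,St,Zu}, and normal values on the facets, as in \cite{BR}. For Taylor--Hood pressures, the tangential values control everything in a cell but the constants. We show that for equal-order pressures they control everything which acts on the velocity, except a space of dimension $2^d$ which does not depend on the geometry. The moments of the discrete divergence against this space are sums of facet terms, and these can be corrected one facet at a time when $k\ge3$. The lower bounds are proved in Section \ref{sec:sharp}.

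We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$, for scalar, vector or matrix fields, and we set
\[
\bV=\{\bv\in H^1_0(\Omega)^d:\ \dive\bv=0\},\qquad \bW=\bV\cap C_c^\infty(\Omega)^d .
\]
We use three classical facts \cite{BF,GR}. The space $\bW$ is dense in $\bV$. The space $\bW+\nabla C^\infty(\overline\Omega)$ is dense in $L^2(\Omega)^d$. Any $\rho\in L^2(\Omega)$ with zero mean is the divergence of some $\bz\in H^1_0(\Omega)^d$ with $\|\nabla\bz\|\le C\|\rho\|$.

\begin{definition}[Weak solution]
Under Assumption \eqref{hyp:data}, the weak solution of \eqref{pb} is the pair $(\bu,p)\in\bV\times L^2(\Omega)$, with $p$ defined up to a constant, such that
$(\nabla\bu,\nabla\bw)-(p,\dive\bw)=\langle\bff,\bw\rangle$ for any $\bw\in H^1_0(\Omega)^d$.
\end{definition}

\section{The equal-order scheme}\label{sec:scheme}

\subsection{Regular meshes}

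Let $\hK=[-1,1]^d$, with generic point $y$, and let $\Q_r$ be the space of polynomials of degree at most $r$ in each variable. A mesh is a finite family of cells $K=F_K(\hK)$ with union $\overline\Omega$, where each $F_K\in\Q_1^d$ is one-to-one. The \emph{faces} of $K$ are the images of the faces of $\hK$ of any dimension, and its \emph{facets} are the faces of dimension $d-1$. Two distinct cells are disjoint or meet along a common face, whose two parametrizations coincide up to an isometry of the reference faces. The boundary $\partial\Omega$ is a union of facets, so a face either lies in $\partial\Omega$ or has its relative interior in $\Omega$.

Let $h_K$ be the diameter of $K$ and $h=\max_K h_K$. We fix $\theta\ge1$ and assume throughout that
\begin{equation}\label{hyp:mesh}
|DF_K|\le\theta h_K\quad\text{and}\quad J_K:=\det DF_K\ge h_K^d/\theta\quad\text{on }\hK,\text{ for any cell }K.
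\end{equation}
Then each cell meets a bounded number of cells, and these have comparable diameters. The mesh is called asymptotically affine if moreover
\begin{equation}\label{hyp:aa}
|D^2F_K|\le\theta h_K^2\quad\text{on }\hK,\text{ for any cell }K .
\end{equation}
This holds, for instance, for the uniform subdivisions of a fixed mesh.

On a given cell we write $\hat g=g\circ F_K$, and $\bn_1,\dots,\bn_d$ for the columns of $J_KDF_K^{-T}$. Thus $\bn_1=\partial_2F_K\times\partial_3F_K$ if $d=3$. The vector $\bn_i$ has degree at most $d-1$ in $y_i$ and at most $d-2$ in the other variables. Its length is comparable to $h_K^{d-1}$, and its derivatives are $O(h_K^{d-1})$. On the facet $y_i=\pm1$, the vector $\pm\bn_i$ is the outward unit normal multiplied by the surface Jacobian. The Piola identities read
\begin{equation}\label{eq:piola}
\sum_i\partial_i\bn_i=0,\qquad
J_K\widehat{\nabla g}=\sum_i\partial_i\hat g\,\bn_i,\qquad
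J_K\widehat{\dive\bv}=\sum_i\partial_i(\hat\bv\cdot\bn_i).
\end{equation}

\subsection{Gauss--Lobatto quadrature}

We refer to \cite{BM} for the facts recalled here. Let $k\ge1$, let $L_k$ be the Legendre polynomial of degree $k$, and let $-1=\xi_0<\dots<\xi_k=1$ be the zeros of $(1-t^2)L_k'(t)$. The rule with these nodes and the weights $\omega_a=2/(k(k+1)L_k(\xi_a)^2)$ is exact up to degree $2k-1$. For $\phi$ of degree at most $k$,
\begin{equation}\label{eq:gl}
\int_{-1}^1\phi^2\le\sum_a\omega_a\phi(\xi_a)^2\le3\int_{-1}^1\phi^2 .
\end{equation}
From $|L_k|\le1$ and $\omega_a\le2$ we get $\omega_a\ge2/(k(k+1))$ and $|L_k(\xi_a)|\ge1/(k+1)$.

The \emph{nodes} of $\hK$ are the points of $\{\xi_0,\dots,\xi_k\}^d$, and $\omega(y)$ is the product weight of the node $y$. We set $[\phi,\psi]=\sum_y\omega(y)\phi(y)\psi(y)$, and $[\cdot,\cdot]_{\hG}$ denotes the corresponding rule on a facet $\hG$ of $\hK$. The nodal interpolator onto $\Q_k$ is denoted by $\I$.

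Unless otherwise stated, constants $C$ depend only on $\Omega$ and $\theta$, and on the quantities shown as subscripts. We write
\[
A\lesssim B\quad\text{if}\quad A\le Ck^\beta B\ \text{ for some }\beta\text{ depending only on }d .
\]
By the Markov and Nikolskii inequalities, the norms of $L^2(\hK)$, $L^\infty(\hK)$ and $W^{1,\infty}(\hK)$ are equivalent on $\Q_{k+4}$ in the sense of $\lesssim$. By \eqref{eq:gl}, on $\Q_k$ they are also equivalent to the maximum of the nodal values. In particular
\begin{equation}\label{eq:stabI}
\|\I\phi\|_{W^{1,\infty}(\hK)}\lesssim\|\phi\|_{L^\infty(\hK)}\le C\|\phi\|_{H^2(\hK)} .
\end{equation}

\subsection{The scheme}

We define
\[
M_h=\{q\in C(\overline\Omega):\ q\circ F_K\in\Q_k\text{ for any }K\},\qquad
\bX_h=M_h^d\cap H^1_0(\Omega)^d,
\]
and $I_h$ is the nodal interpolator onto $M_h$. For functions which are continuous on each cell, we set $(g,g')_h=\sum_K[J_K\hat g,\hat g']$. The scheme consists in finding $(\bu_h,p_h)\in\bX_h\times M_h$ such that
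\begin{equation}\label{eq:scheme}
\begin{aligned}
(\nabla\bu_h,\nabla\bw)_h+(\nabla p_h,\bw)_h&=\langle\bff,\bw\rangle&&\text{for any }\bw\in\bX_h,\\
(\bu_h,\nabla q)_h&=0&&\text{for any }q\in M_h .
\end{aligned}
\end{equation}
The space of discretely divergence-free fields is
\[
\bV_h=\{\bv\in\bX_h:\ (\bv,\nabla q)_h=0\text{ for any }q\in M_h\}.
\]
For a continuous field $\bv$ on $K$, we define the discrete divergence
\[
D_K\bv=\sum_i\partial_i\I(\hat\bv\cdot\bn_i)\in\Q_k .
\]

\begin{lemma}[Summation by parts]\label{lem:sbp}
For any $\bv\in\bX_h$ and $q\in M_h$,
\begin{equation}\label{eq:sbp}
(\bv,\nabla q)_h=-\sum_K[D_K\bv,\hat q].
\end{equation}
Moreover, if $k\ge2$,
\begin{equation}\label{eq:boundD}
\|D_K\bv\|_{L^\infty(\hK)}\lesssim h_K^{d/2}\|\nabla\bv\|_{L^2(K)}\lesssim h_K^{d-1}\|\bv\|_{L^\infty(K)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $U_i=\I(\hat\bv\cdot\bn_i)$. By \eqref{eq:piola}, the cell $K$ contributes $\sum_i[U_i,\partial_i\hat q]$ to $(\bv,\nabla q)_h$. The polynomial $\partial_i(U_i\hat q)$ has degree at most $2k-1$ in $y_i$, hence
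\begin{equation}\label{eq:sbploc}
[U_i,\partial_i\hat q]+[\partial_iU_i,\hat q]=[U_i,\hat q]_{\{y_i=1\}}-[U_i,\hat q]_{\{y_i=-1\}} .
\end{equation}
The facet terms cancel in pairs inside $\Omega$ and vanish on $\partial\Omega$. This gives \eqref{eq:sbp}. If $k\ge2$, then $\bn_i\in\Q_k^d$, so $D_K$ vanishes on constant fields by \eqref{eq:piola}. We obtain \eqref{eq:boundD} by subtracting from $\hat\bv$ its mean value, and then using \eqref{eq:stabI}, the Poincar\'e inequality on $\hK$ and the equivalence of norms.
\end{proof}

\subsection{Existence of a solution to the scheme}

\begin{lemma}\label{lem:exist}
Under Assumptions \eqref{hyp:data} and \eqref{hyp:mesh}, Scheme \eqref{eq:scheme} has a solution. Its velocity is unique and satisfies $\|\nabla\bu_h\|\le C\|\bff\|_{H^{-1}(\Omega)}$.
\end{lemma}

\begin{proof}
By \eqref{hyp:mesh}, $J_K|\widehat{\nabla\bv}|^2$ is pointwise comparable to $h_K^{d-2}|\nabla\hat\bv|^2$. Hence \eqref{eq:gl} shows that, on $\bX_h$, $(\nabla\bv,\nabla\bv)_h$ is comparable to $\|\nabla\bv\|^2$ uniformly in $k$. Likewise $(\bv,\bv)_h$ is comparable to $\|\bv\|^2$. The Lax--Milgram theorem in $\bV_h$ gives $\bu_h$ and its bound. The linear form $\bw\mapsto\langle\bff,\bw\rangle-(\nabla\bu_h,\nabla\bw)_h$ vanishes on $\bV_h$. Since the dimension is finite, it equals $(\nabla p_h,\cdot)_h$ for some $p_h\in M_h$.
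\end{proof}

\section{Convergence study}\label{sec:conv}

In Sections \ref{sec:conv} and \ref{sec:interp} we assume that $k\ge3$, and we set
\begin{equation}\label{def:m}
m=k-1\ \text{ if }d=2\text{ or if \eqref{hyp:aa} holds},\qquad m=k-2\ \text{ otherwise}.
\end{equation}

\subsection{Approximation properties}

Let $\F_i$ be the space of polynomials of degree at most $k$ in $y_i$ and at most $k-1$ in the other variables. For $g\in H^2(\Omega)$ we define
\[
e_K(g)=\min_{\pi\in\Q_{k-1}}\|\hat g-\pi\|_{H^2(\hK)}
+h_K^{1-d}\sum_i\min_{R\in\F_i^d}\|\hat g\,\bn_i-R\|_{H^2(\hK)}
\]
and $E(g)=\big(\sum_Kh_K^{d-2}e_K(g)^2\big)^{1/2}$. For vector or matrix fields, $e_K$ is summed over the components.

\begin{lemma}\label{lem:approx}
For $g\in H^{m+1}(\Omega)$ we have $E(g)\le C_kh^m\|g\|_{H^{m+1}(\Omega)}$. For $g\in C^\infty(\overline\Omega)$ and $s\in\mathbb N$ we have $e_K(g)\le C_{s,g}h_K^2k^{-s}$, and hence $E(g)\le C_{s,g}hk^{-s}$.
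\end{lemma}

\begin{proof}
We use the tensor form of the Bramble--Hilbert lemma \cite{BH}:
\[
\min_{\pi\in\Q_m}\|\phi-\pi\|_{H^{m+1}(\hK)}\le C_m\sum_j\|\partial_j^{m+1}\phi\|_{L^2(\hK)} .
\]
Since $F_K$ is affine in each variable, $\|\partial_j^a\hat g\|_{L^2(\hK)}\le C_ah_K^{a-d/2}\|g\|_{H^a(K)}$. As $m\ge1$, we find $\pi\in\Q_m\subset\Q_{k-1}$ with
\[
\|\hat g-\pi\|_{H^2(\hK)}\le C_kh_K^{m+1-d/2}\|g\|_{H^{m+1}(K)} .
\]
The second term of $e_K(g)$ obeys the same bound. Indeed, if $m=k+1-d$, we may take $R=\pi\bn_i\in\F_i^d$. In the remaining case, $d=3$ and \eqref{hyp:aa} holds, so that $|\partial_j^a\bn_i|\le Ch_K^{2+a}$ for all $a$. We then apply the Bramble--Hilbert lemma to $\hat g\,\bn_i$ and use the Leibniz formula. Summing over the cells gives the first assertion.

Now let $g$ be smooth, and let $P$ be its first-order Taylor polynomial at a point of $K$. Then $\hat P\in\Q_1$ and $\hat P\bn_i\in\F_i^d$, so $e_K(g)=e_K(g-P)$. The chain rule gives $\|\hat g-\hat P\|_{C^{s+2}(\hK)}\le C_{s,g}h_K^2$. We conclude by the estimate $\min_{\pi\in\Q_{k-1}}\|\phi-\pi\|_{H^2(\hK)}\le C_sk^{-s}\|\phi\|_{H^{s+2}(\hK)}$, see \cite{BM}.
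\end{proof}

The compatibility between $\bX_h$ and $M_h$ enters the convergence study only through the following property, which is proved in Theorem \ref{thm:interp}: there exists a mapping $\Pi_h:\bV\cap H^2(\Omega)^d\to\bV_h$ such that
\begin{equation}\label{hyp:Pi}
\|\Pi_h\bu-I_h\bu\|_{L^\infty(K)}\lesssim\max_{K'\cap K\ne\emptyset}e_{K'}(\bu)\quad\text{for any cell }K .
\end{equation}
By \eqref{eq:stabI}, $\|\nabla(g-I_hg)\|_{L^2(K)}\lesssim h_K^{d/2-1}e_K(g)$. Together with \eqref{hyp:Pi} and the second inequality in \eqref{eq:boundD}, this gives
\begin{equation}\label{eq:PiH1}
\|\nabla(\bu-\Pi_h\bu)\|\lesssim E(\bu).
\end{equation}
Since $I_h$ reproduces affine functions, \eqref{hyp:Pi} and Lemma \ref{lem:approx} also give
\begin{equation}\label{eq:PiW}
\|\bphi-\Pi_h\bphi\|_{W^{1,\infty}(\Omega)}\le C_{k,\bphi}\,h\quad\text{for any }\bphi\in\bW .
\end{equation}

\subsection{Consistency estimates}

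\begin{lemma}\label{lem:cons}
For any $\sigma\in H^2(\Omega)^{d\times d}$, $p\in H^2(\Omega)$ and $\bv,\bw\in\bX_h$,
\begin{align}
|(\sigma,\nabla\bw)-(\nabla\bv,\nabla\bw)_h|&\lesssim\big(E(\sigma)+\|\sigma-\nabla\bv\|\big)\|\nabla\bw\|,\label{eq:cons1}\\
|(\nabla p,\bw)-(\nabla I_hp,\bw)_h|&\lesssim E(p)\|\bw\| .\label{eq:cons2}
\end{align}
\end{lemma}

\begin{proof}
In this proof $|\cdot|_0$ is the norm of $L^2(\hK)$. Let $G\in L^2(\hK)$, let $G_h$ be such that $J_KG_h\in\Q_{k+4}$, and let $R,\phi\in\Q_k$ be such that $R\phi\in\Q_{2k-1}$. Then
\[
\int_{\hK}G\phi-[G_h,\phi]=\int_{\hK}(G-R)\phi-[G_h-R,\phi].
\]
Since $J_K(G_h-R)\in\Q_{k+4}$ and $J_K$ is comparable to a constant, we have $\|G_h-R\|_{L^\infty(\hK)}\lesssim|G_h-R|_0$. Therefore
\begin{equation}\label{eq:quad}
\Big|\int_{\hK}G\phi-[G_h,\phi]\Big|\lesssim\big(|G-R|_0+|G-G_h|_0\big)|\phi|_0 .
\end{equation}

For \eqref{eq:cons1}, we apply \eqref{eq:quad} for each $i$ to the components of $G=\hat\sigma\bn_i$, $G_h=\widehat{\nabla\bv}\,\bn_i$ and $\phi=\partial_i\hat\bw$. We choose $R\in\F_i^d$ with $|G-R|_0\le h_K^{d-1}e_K(\sigma)$. We have $|G-G_h|_0\le Ch_K^{d/2-1}\|\sigma-\nabla\bv\|_{L^2(K)}$ and $|\phi|_0\le Ch_K^{1-d/2}\|\nabla\bw\|_{L^2(K)}$. It remains to sum over $i$ and $K$.

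For \eqref{eq:cons2}, we take $G=J_K\widehat{\nabla p}=\sum_i\partial_i(\hat p\,\bn_i)$, $G_h=J_K\widehat{\nabla I_hp}$ and $\phi=\hat\bw$. We choose $R=\sum_i\partial_iR_i\in\Q_{k-1}^d$, where the $R_i$ are the minimizers in $e_K(p)$. Then $|G-R|_0+|G-G_h|_0\lesssim h_K^{d-1}e_K(p)$ and $|\phi|_0\le Ch_K^{-d/2}\|\bw\|_{L^2(K)}$, and we sum over $K$.
\end{proof}

\subsection{Convergence for the Stokes problem}

\begin{theorem}\label{thm:stokes}
Under Assumptions \eqref{hyp:data} and \eqref{hyp:mesh}, let $k\ge3$, let $(\bu,p)$ be the weak solution of \eqref{pb}, and let $\bu_h$ be given by Scheme \eqref{eq:scheme}.
\begin{enumerate}
\item If $\bu\in H^3(\Omega)^d$ and $p\in H^2(\Omega)$, then
\begin{equation}\label{eq:main}
\|\nabla(\bu-\bu_h)\|\lesssim\E:=E(\bu)+E(\nabla\bu)+E(p).
\end{equation}
In particular, with $m$ defined by \eqref{def:m},
\[
\|\nabla(\bu-\bu_h)\|\le C_kh^m\big(\|\bu\|_{H^{m+2}(\Omega)}+\|p\|_{H^{m+1}(\Omega)}\big).
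\]
If $\bu$ and $p$ are smooth on $\overline\Omega$, then $\|\nabla(\bu-\bu_h)\|\le C_{s,\bu,p}\,hk^{-s}$ for any $s$.
\item Without any regularity assumption, $\bu_h\to\bu$ in $H^1_0(\Omega)^d$ along any sequence of meshes and degrees $k\ge3$ such that $h/k\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: error estimate.} Let $\bw=\bu_h-\Pi_h\bu$. Since $\bw\in\bV_h$, we have $(\nabla p_h,\bw)_h=(\nabla I_hp,\bw)_h=0$. Hence
\[
(\nabla\bw,\nabla\bw)_h=\big((\nabla\bu,\nabla\bw)-(\nabla\Pi_h\bu,\nabla\bw)_h\big)
+\big((\nabla p,\bw)-(\nabla I_hp,\bw)_h\big).
\]
Lemma \ref{lem:cons} and \eqref{eq:PiH1} give $\|\nabla\bw\|\lesssim\E$, and then \eqref{eq:main}. The two other bounds follow from Lemma \ref{lem:approx}.

\emph{Step 2: general data.} By Lemma \ref{lem:exist}, the linear mappings $\bff\mapsto\bu-\bu_h$ from $H^{-1}(\Omega)^d$ to $H^1_0(\Omega)^d$ are bounded uniformly with respect to the mesh and to $k$. The data $-\Delta\bphi+\nabla\psi$, with $\bphi\in\bW$ and $\psi\in C^\infty(\overline\Omega)$, are dense in $H^{-1}(\Omega)^d$. For such data the error is $O(h/k)$ by Step 1. This proves the second item.
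\end{proof}

\subsection{Convergence to a weak solution of the Navier--Stokes equations}

Let $T>0$, $\bu_0\in L^2(\Omega)^d$ and $\bff\in L^2(0,T;H^{-1}(\Omega)^d)$. We set
\[
b_h(\bv,\bw)=\tfrac12((\bv\cdot\nabla)\bv,\bw)_h-\tfrac12((\bv\cdot\nabla)\bw,\bv)_h ,
\]
and $b$ denotes the same form with exact integrals. After elimination of the pressure, the semi-discrete scheme consists in finding $\bu_h\in H^1(0,T;\bV_h)$ such that, for any $\bw\in\bV_h$, we have $(\bu_h(0),\bw)_h=(\bu_0,\bw)$ and
\begin{equation}\label{eq:ns}
(\partial_t\bu_h,\bw)_h+b_h(\bu_h,\bw)+(\nabla\bu_h,\nabla\bw)_h=\langle\bff,\bw\rangle .
\end{equation}

\begin{theorem}\label{thm:ns}
Let $k\ge3$ be fixed, and consider a sequence of meshes satisfying \eqref{hyp:mesh} with $h\to0$. Then \eqref{eq:ns} has a unique solution. A subsequence of these solutions converges in $L^2((0,T)\times\Omega)^d$ to a function $\bu\in L^\infty(0,T;L^2(\Omega)^d)\cap L^2(0,T;\bV)$ such that
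\[
\int_0^T\!\Big(-\chi'(\bu,\bphi)+\chi\big(((\bu\cdot\nabla)\bu,\bphi)+(\nabla\bu,\nabla\bphi)-\langle\bff,\bphi\rangle\big)\Big)\,\mathrm dt=\chi(0)(\bu_0,\bphi)
\]
for any $\bphi\in\bW$ and $\chi\in C_c^\infty([0,T))$.
\end{theorem}

\begin{proof}
We follow Hopf's compactness argument \cite{Hopf}. Here constants may depend on $k$, on the data and on the test functions.

\emph{Step 1: energy estimate.} Since $b_h(\bv,\bv)=0$, taking $\bw=\bu_h$ shows that the solution of the differential system \eqref{eq:ns} exists on $[0,T]$ and is bounded in $L^\infty(0,T;L^2(\Omega)^d)\cap L^2(0,T;H^1_0(\Omega)^d)$.

\emph{Step 2: quadrature errors.} Let $\bphi\in\bW$ and $\bphi_h=\Pi_h\bphi$. For any $\bv\in\bX_h$,
\begin{equation}\label{eq:nsquad}
\begin{gathered}
|(\bv,\bphi_h)_h-(\bv,\bphi)|\le Ch\|\bv\|,\qquad
|b_h(\bv,\bphi_h)-b(\bv,\bphi)|\le Ch\|\nabla\bv\|^2,\\
|(\nabla\bv,\nabla\bphi_h)_h-(\nabla\bv,\nabla\bphi)|\le Ch\|\nabla\bv\| .
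\end{gathered}
\end{equation}
Indeed, by \eqref{eq:PiW} we may replace in each cell $\bphi_h$, $\bphi$ and their gradients by the values of $\bphi$ and $\nabla\bphi$ at one point. By the Poincar\'e inequality, we may replace the convecting field $\bv$ by its mean value in the cell. The resulting errors are bounded as stated. What remains to be integrated is $J_K\hat\bv$ or $J_K\widehat{\nabla\bv}$. Their components belong to $\Q_{k+2}\subset\Q_{2k-1}$, so the quadrature is exact.

\emph{Step 3: compactness.} We have $|b_h(\bv,\bphi_h)|\le C\|\bv\|\|\nabla\bv\|$. Hence $t\mapsto(\bu_h(t),\bphi_h)_h$ is bounded in $H^1(0,T)$, and by \eqref{eq:nsquad} the sequence $(\bu_h,\bphi)$ is relatively compact in $C([0,T])$. For $\psi\in C^\infty(\overline\Omega)$, \eqref{eq:cons2} gives $|(\bu_h(t),\nabla\psi)|\le Ch$. By density and a diagonal extraction, there is $\bu$ such that $(\bu_h,\bz)\to(\bu,\bz)$ in $C([0,T])$ for any $\bz\in L^2(\Omega)^d$, and $\dive\bu=0$. Let $(\bz_j,\lambda_j)$ be the orthonormal eigenfunctions and the eigenvalues of the vector Dirichlet Laplacian. The inequality $\|\bv\|^2\le\sum_{j<n}(\bv,\bz_j)^2+\lambda_n^{-1}\|\nabla\bv\|^2$ and Step 1 show that $\bu_h\to\bu$ in $L^2((0,T)\times\Omega)^d$.

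\emph{Step 4: passing to the limit.} We take $\bw=\chi(t)\bphi_h$ in \eqref{eq:ns} and integrate by parts in time. By \eqref{eq:nsquad}, we may replace the discrete forms by the exact ones and $\bphi_h$ by $\bphi$, with an error $O(h)$. We then use the strong convergence of $\bu_h$ and the weak convergence of $\nabla\bu_h$. Finally $b(\bu,\bphi)=((\bu\cdot\nabla)\bu,\bphi)$ because $\dive\bu=0$.
\end{proof}

\section{Construction of the interpolator}\label{sec:interp}

\subsection{The local pressure modes}

For $A\subset\{1,\dots,d\}$, let $L^A(y)=\prod_{i\in A}L_k(y_i)$. Let $\Sp\subset\Q_k$ be the span of these $2^d$ functions. The mean value of $s\in\Sp$ on $\hK$ is denoted by $\bar s$; it is the coefficient of $L^\emptyset=1$.

Let $K$ be a cell. A \emph{line} of direction $i$ is a segment parallel to the $i$-th axis which joins two opposite facets of $\hK$ and contains $k+1$ nodes. Those with $|y_i|<1$ are its \emph{inner nodes}. A line is \emph{free} if its image by $F_K$ is not contained in $\partial\Omega$. Without its endpoints, a line lies in the relative interior of a single face. Hence the inner nodes of a free line are mapped into $\Omega$.

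A node is \emph{active} if it lies on a free line. At a node which is not active, any $\bv\in\bX_h$ vanishes on the $d$ lines through that node. Therefore
\begin{equation}\label{eq:inactive}
D_K\bv=0\ \text{ at the nodes which are not active, for any }\bv\in\bX_h .
\end{equation}
Let $\mathcal A_K$ be the set of pairs $(i,y)$ such that $y$ is an inner node of a free line of direction $i$. For $q\in\Q_k$ we set
\[
\delta_K(q)=\max_{(i,y)\in\mathcal A_K}|\partial_iq(y)| .
\]
Since $L_k'(\xi_a)=0$ for $0<a<k$, this seminorm vanishes on $\Sp$. The next lemma gives a converse.

\begin{lemma}\label{lem:poincare}
For any $q\in\Q_k$, there exists $s\in\Sp$ such that $|q(y)-s(y)|\lesssim\delta_K(q)$ at every active node $y$.
\end{lemma}

\begin{proof}
\emph{Step 1: one variable.} We claim that, for $\phi$ of degree at most $k$,
\begin{equation}\label{eq:1d}
\|\phi\|_{L^\infty(-1,1)}\lesssim|\phi(\xi_1)|+|\phi(\xi_2)|+\delta,\qquad
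\delta:=\max_{0<a<k}|\phi'(\xi_a)| .
\end{equation}
Write $\phi=c_0+c_1L_k+\psi$, where $\psi$ has degree at most $k-1$ and zero mean. Then $\psi'(\xi_a)=\phi'(\xi_a)$ for $0<a<k$. The Legendre expansion of $\psi$ and the exactness of the quadrature give
\[
2\int_{-1}^1\psi^2\le\int_{-1}^1(1-t^2)\psi'(t)^2\,\mathrm dt
=\sum_{0<a<k}\omega_a(1-\xi_a^2)\phi'(\xi_a)^2\le2\delta^2 .
\]
Thus $\|\psi\|_{L^\infty(-1,1)}\lesssim\delta$. Since $k\ge3$, the points $\xi_1$ and $\xi_2$ are consecutive critical points of $L_k$. The values of $L_k$ at these points have opposite signs, so they differ by at least $2/(k+1)$. Evaluating $\phi-\psi$ at $\xi_1$ and $\xi_2$ then bounds $c_0$ and $c_1$, which proves \eqref{eq:1d}.

It follows that an element of $\Sp$ is uniquely defined by arbitrary values on $\{\xi_1,\xi_2\}^d$, and that the associated Lagrange basis functions have maximum norm $\lesssim1$. The same is true with $d-1$ variables.

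\emph{Step 2: nodes inside the cell.} Let $s\in\Sp$ agree with $q$ on $\{\xi_1,\xi_2\}^d$, and let $r=q-s$. Then $\delta_K(r)=\delta_K(q)$. By \eqref{eq:1d}, the bound $|r|\lesssim\delta_K(q)$ holds on a whole free line as soon as it holds at its nodes with parameters $\xi_1$ and $\xi_2$. Every line which meets the interior of $\hK$ is free. Using the directions $1,\dots,d$ in turn, we obtain this bound at all the nodes in the interior of $\hK$.

\emph{Step 3: the other active nodes.} We argue by induction on the number $j\le d$ of coordinates of $y$ equal to $\pm1$. Let $y$ be active, with $j\ge1$. Then $y$ is an endpoint of a free line. Indeed, if $y$ is an inner node of a free line, then $F_K(y)\in\Omega$ and all the lines through $y$ are free. The inner nodes of a free line ending at $y$ are active and have $j-1$ coordinates equal to $\pm1$. The bound holds at these nodes, and therefore at $y$.
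\end{proof}

\subsection{Tangential corrections}

Let $(i,y)\in\mathcal A_K$ and $x=F_K(y)\in\Omega$. Let $\mu(x)=\sum_{K'\ni x}(\omega J_{K'})(F_{K'}^{-1}(x))$ be the total quadrature weight of $x$. We define $\bt_{K,i,y}\in\bX_h$ as the field equal to $\partial_iF_K(y)/\mu(x)$ at $x$ and to zero at all the other nodes of the mesh.

\begin{lemma}\label{lem:tangent}
We have $\|\bt_{K,i,y}\|_{L^\infty(\Omega)}\lesssim h_K^{1-d}$, and
\[
(\bt_{K,i,y},\nabla q)_h=\partial_i(q\circ F_K)(y)\quad\text{for any }q\in M_h .
\]
\end{lemma}

\begin{proof}
The bound follows from $\mu(x)\ge\omega(y)J_K(y)$. Any cell $K'$ containing $x$ contains the smallest face of $K$ which contains $x$. Since $|y_i|<1$, this face contains the image of the line of direction $i$ through $y$. Differentiating the continuous function $q$ along this image, we get $\partial_iF_K(y)\cdot\nabla(q_{|K'})(x)=\partial_i(q\circ F_K)(y)$ for each such $K'$. We multiply by the weight of $x$ in $K'$ and sum over $K'$.
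\end{proof}

\begin{lemma}\label{lem:local}
Let $g\in\Q_k$ vanish at the nodes which are not active for $K$, and assume that $[g,s]=0$ for any $s\in\Sp$. Then there exists $\bw_K\in\bX_h$, supported in the cells which meet $K$, such that
\[
(\bw_K,\nabla q)_h=[g,q\circ F_K]\ \text{ for any }q\in M_h,\qquad
\|\bw_K\|_{L^\infty(\Omega)}\lesssim h_K^{1-d}\|g\|_{L^\infty(\hK)} .
\]
\end{lemma}

\begin{proof}
For $q\in\Q_k$, with $s$ given by Lemma \ref{lem:poincare}, we have
\[
|[g,q]|=|[g,q-s]|\lesssim\|g\|_{L^\infty(\hK)}\delta_K(q).
\]
By the Hahn--Banach theorem in $\ell^\infty(\mathcal A_K)$, there exist reals $c_{i,y}$ such that $\sum|c_{i,y}|\lesssim\|g\|_{L^\infty(\hK)}$ and $[g,q]=\sum c_{i,y}\partial_iq(y)$ for any $q\in\Q_k$. We take $\bw_K=\sum c_{i,y}\bt_{K,i,y}$ and apply Lemma \ref{lem:tangent}.
\end{proof}

\subsection{Normal corrections}

We now correct the moments against $\Sp$. Let $\Gamma=F_K(\hG)$ be a facet, with $\hG=\{y_i=\pm1\}$, and let $\bn_\Gamma=\pm\bn_i$. Let $\Sp_\Gamma$ be the span of the functions $L^A$ with $i\notin A$, seen as functions on $\hG$. Given $\bz\in H^1_0(\Omega)^d$ and $\bv\in\bX_h$, we define
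\[
\lambda_\Gamma(s)=\bar s\int_{\hG}\hat\bz\cdot\bn_\Gamma-[\hat\bv\cdot\bn_\Gamma,s]_{\hG}
\quad\text{for }s\in\Sp_\Gamma .
\]
We denote by $|\lambda_\Gamma|$ the norm of this linear form with respect to the maximum norm. The space $\Sp_\Gamma$, the mean value and the quadrature are invariant under the isometries of $\hG$. Hence $\lambda_\Gamma$ only changes sign when it is computed from the other cell containing $\Gamma$. It vanishes if $\Gamma\subset\partial\Omega$.

\begin{lemma}\label{lem:facet}
For any $\bz\in H^1_0(\Omega)^d$ and $\bv\in\bX_h$, there exists $\bv^*\in\bX_h$ such that, for any cell $K$,
\begin{gather}
[D_K\bv^*,s]=\bar s\int_K\dive\bz\quad\text{for any }s\in\Sp,\label{eq:moments}\\
\|\bv^*-\bv\|_{L^\infty(K)}\lesssim h_K^{1-d}\max_{\Gamma\subset\partial K}|\lambda_\Gamma| .\label{eq:facetsize}
\end{gather}
\end{lemma}

\begin{proof}
For each interior facet $\Gamma$, we choose one of its two cells. Let $(s_y)$ be the Lagrange basis of $\Sp_\Gamma$ for the $2^{d-1}$ nodes $y$ of $\hG$ whose tangential coordinates belong to $\{\xi_1,\xi_2\}$. Let $\omega_\Gamma(y)$ be the weight of $y$ in $[\cdot,\cdot]_{\hG}$. At each of these nodes we add to $\bv$ the vector
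\[
\frac{\lambda_\Gamma(s_y)}{\omega_\Gamma(y)}\,\frac{\bn_\Gamma(y)}{|\bn_\Gamma(y)|^2}.
\]
This defines $\bv^*$, and \eqref{eq:facetsize} holds. The modified nodes lie in the relative interior of $\Gamma$, so they belong to no other facet. Thus, on every facet of every cell,
\begin{equation}\label{eq:facetok}
[\hat\bv^*\cdot\bn_\Gamma,s]_{\hG}=\bar s\int_{\hG}\hat\bz\cdot\bn_\Gamma\quad\text{for any }s\in\Sp_\Gamma .
\end{equation}

Let $U_i=\I(\hat\bv^*\cdot\bn_i)$ and $A\subset\{1,\dots,d\}$. If $i\in A$, then $[\partial_iU_i,L^A]=0$, because $\partial_iU_i$ has degree at most $k-1$ in $y_i$. If $i\notin A$, then $\partial_iL^A=0$ and we use \eqref{eq:sbploc}. We get
\[
[D_K\bv^*,L^A]=\sum_{i\notin A}\Big([U_i,L^A]_{\{y_i=1\}}-[U_i,L^A]_{\{y_i=-1\}}\Big).
\]
By \eqref{eq:facetok}, each term vanishes if $A\ne\emptyset$. If $A=\emptyset$, the sum is the flux of $\bz$ through $\partial K$. This proves \eqref{eq:moments}.
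\end{proof}

\subsection{The operator $\Pi_h$}

\begin{theorem}\label{thm:interp}
Under Assumption \eqref{hyp:mesh}, for any $k\ge3$, there exists a mapping $\Pi_h:\bV\cap H^2(\Omega)^d\to\bV_h$ satisfying \eqref{hyp:Pi}.
\end{theorem}

\begin{proof}
Let $\bu\in\bV\cap H^2(\Omega)^d$. We apply Lemma \ref{lem:facet} with $\bz=\bu$ and $\bv=I_h\bu$. On a cell $K$, we write
\[
\hat\bu\cdot\bn_i=R_i+r_i,\qquad R_i\in\F_i,\qquad\|r_i\|_{H^2(\hK)}\le h_K^{d-1}e_K(\bu).
\]
On the facet $\hG=\{y_i=\pm1\}$, the polynomial $R_i$ has degree at most $k-1$ in each variable. Hence $[R_i,s]_{\hG}=\int_{\hG}R_is=\bar s\int_{\hG}R_i$ for any $s\in\Sp_\Gamma$. So only $r_i$ contributes to $\lambda_\Gamma$, and $|\lambda_\Gamma|\le Ch_K^{d-1}e_K(\bu)$. By \eqref{eq:facetsize},
\begin{equation}\label{eq:vstar}
\|\bv^*-I_h\bu\|_{L^\infty(K)}\lesssim e_K(\bu).
\end{equation}
Since $\dive\bu=0$, \eqref{eq:piola} gives $\sum_i\partial_iR_i=-\sum_i\partial_ir_i$. Thus $D_KI_h\bu=\sum_i\partial_i(\I r_i-r_i)$. By \eqref{eq:stabI}, this polynomial has norm $\lesssim h_K^{d-1}e_K(\bu)$ in $L^2(\hK)$, and hence in $L^\infty(\hK)$. With \eqref{eq:boundD} and \eqref{eq:vstar}, we obtain
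\[
\|D_K\bv^*\|_{L^\infty(\hK)}\lesssim h_K^{d-1}e_K(\bu).
\]
By \eqref{eq:inactive} and \eqref{eq:moments}, Lemma \ref{lem:local} applies to $g=D_K\bv^*$. It provides $\bw_K$ with $\|\bw_K\|_{L^\infty(\Omega)}\lesssim e_K(\bu)$. We define
\[
\Pi_h\bu=\bv^*+\sum_K\bw_K .
\]
Then \eqref{hyp:Pi} holds. For any $q\in M_h$, \eqref{eq:sbp} gives
\[
(\Pi_h\bu,\nabla q)_h=-\sum_K[D_K\bv^*,\hat q]+\sum_K[D_K\bv^*,\hat q]=0 ,
\]
so that $\Pi_h\bu\in\bV_h$.
\end{proof}

\subsection{Filtering of the pressure}

For $q\in M_h$, let $q^\flat$ be obtained by deleting, in each cell, the $2^d-1$ terms $L^A$ with $A\ne\emptyset$ from the tensor Legendre expansion of $\hat q$. Let $\Omega_h$ be the union of the cells whose nodes are all active. It contains every cell $K$ such that $K\cap\partial\Omega$ is empty or lies in a single facet of $K$.

\begin{theorem}\label{thm:pressure}
Under the assumptions of the first item of Theorem \ref{thm:stokes}, any pressure $p_h$ given by Scheme \eqref{eq:scheme} satisfies
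$\min_{c\in\mathbb R}\|p_h^\flat-p-c\|_{L^2(\Omega_h)}\lesssim\E$.
\end{theorem}

\begin{proof}
Let $r=p_h-I_hp$. For any $\bw\in\bX_h$, we have
\[
(\nabla r,\bw)_h=\big((\nabla\bu,\nabla\bw)-(\nabla\bu_h,\nabla\bw)_h\big)
+\big((\nabla p,\bw)-(\nabla I_hp,\bw)_h\big).
\]
Lemma \ref{lem:cons} and \eqref{eq:main} then give
\begin{equation}\label{eq:res}
|(\nabla r,\bw)_h|\lesssim\E\|\nabla\bw\| .
\end{equation}

\emph{Step 1: the part outside $\Sp$.} In each cell, we choose $(i,y)\in\mathcal A_K$ at which $\delta_K:=\delta_K(\hat r)$ is attained. Let $\bw=\sum_Kh_K^d\,\partial_i\hat r(y)\,\bt_{K,i,y}$. By Lemma \ref{lem:tangent}, $(\nabla r,\bw)_h=\sum_Kh_K^d\delta_K^2$ and $\|\nabla\bw\|^2\lesssim\sum_Kh_K^d\delta_K^2$. Hence $\sum_Kh_K^d\delta_K^2\lesssim\E^2$. Let $s_K\in\Sp$ be associated with $\hat r$ by Lemma \ref{lem:poincare}.

\emph{Step 2: the mean values.} Let $\rho$ be equal to $\bar s_K-c$ on each cell $K$, where $c$ is chosen so that $\rho$ has zero mean. Let $\bz\in H^1_0(\Omega)^d$ satisfy $\dive\bz=\rho$ and $\|\nabla\bz\|\le C\|\rho\|$. The Scott--Zhang interpolation of degree one \cite{HS} provides $\bv\in\bX_h$, with $\hat\bv\in\Q_1^d$ on each cell, such that
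\[
\|\nabla\bv\|^2+\sum_Kh_K^{-2}\|\bz-\bv\|_{L^2(K)}^2\le C\|\nabla\bz\|^2 .
\]
On a facet, $\hat\bv\cdot\bn_\Gamma$ has degree at most $k-1$ in each variable, so that $\lambda_\Gamma(s)=\bar s\int_{\hG}(\hat\bz-\hat\bv)\cdot\bn_\Gamma$. By the trace inequality on $\hK$ and \eqref{eq:facetsize}, the field $\bv^*$ of Lemma \ref{lem:facet} satisfies $\|\nabla\bv^*\|\lesssim\|\rho\|$. From \eqref{eq:moments} and \eqref{eq:sbp}, we get
\[
\|\rho\|^2=\sum_K[D_K\bv^*,s_K]=-(\nabla r,\bv^*)_h-\sum_K[D_K\bv^*,\hat r-s_K].
\]
By \eqref{eq:inactive}, only the active nodes contribute to the last sum. Then \eqref{eq:res}, \eqref{eq:boundD} and Step 1 give $\|\rho\|\lesssim\E$.

\emph{Step 3: conclusion.} On a cell of $\Omega_h$, we have $\|\hat r-s_K\|_{L^2(\hK)}\lesssim\delta_K$. The filter is an orthogonal projection in $L^2(\hK)$ which maps $s_K$ to $\bar s_K$. Hence $\|r^\flat-c\|_{L^2(\Omega_h)}\lesssim\E$. Finally $\|p-(I_hp)^\flat\|\lesssim E(p)$, because the interpolator and the filter both reproduce $\Q_{k-1}$.
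\end{proof}

\section{Can the order or the degree in Theorem \ref{thm:stokes} be improved?}\label{sec:sharp}

The space $\bX_h$ approximates smooth fields with order $k$ in $H^1$. We show that its subspace $\bV_h$ does not.

\begin{theorem}\label{thm:sharp}
Let $\Omega=(0,1)^d$ and let $\bu\in\bW$ be such that $u_1\not\equiv0$. In each of the following cases, there exist a sequence of quasi-uniform meshes satisfying \eqref{hyp:mesh} for some $\theta$, with $h\to0$, and $c>0$ such that
\[
\min_{\bv\in\bV_h}\|\nabla(\bu-\bv)\|\ge ch^{\nu}\quad\text{for $h$ small enough:}
\]
\begin{enumerate}
\item $d\in\{2,3\}$, $k\ge1$ and $\nu=k-1$, the meshes being Cartesian;
\item $d=3$, $k\ge2$ and $\nu=k-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here constants may depend on $k$ and $\bu$. Since $I_h$ reproduces the polynomials of total degree $k$, we have $\|\nabla(\bu-I_h\bu)\|=O(h^k)$. It therefore suffices to bound $\|\nabla(I_h\bu-\bv)\|$ from below for $\bv\in\bV_h$. In one variable, $t^{k+1}$ minus its interpolant is $\pi(t)=\prod_a(t-\xi_a)$. The Legendre equation gives $\pi'=\kappa L_k$ with $\kappa>0$.

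\emph{Case 1.} Let $\varepsilon=1/(3n)$. We divide the $x_1$-axis into intervals of successive lengths $\varepsilon,2\varepsilon,\varepsilon,2\varepsilon,\dots$, and the other axes into intervals of length $\varepsilon$. A cell $K$ has center $x_K$ and half-sides $r_i$. Since the cells are affine, \eqref{eq:sbp} reads $(\bw,\nabla q)_h=-(\dive\bw,q)_h$.

Let $\ell(x_1)$ be equal to $(-1)^{jk}L_k(y_1)$ on the $j$-th interval. This function is continuous. Let $a=\partial_1^{k+1}u_1$, which is not identically zero since $u_1$ has compact support, and let $q=I_h(a\ell)$. We claim that
\begin{equation}\label{eq:low1}
|(\dive\bw,q)_h|\le C\varepsilon\|\nabla\bw\|\quad\text{for any }\bw\in\bX_h .
\end{equation}
Indeed, $[\partial_1\hat w_1,L_k(y_1)]=0$. So in $(\partial_1w_1,q)_h$ we may replace $a$ by $a-a(x_K)=O(\varepsilon)$. For $i\ne1$, we have $(\partial_iw_i,q)_h=-(w_i,\partial_iq)_h$, and $\partial_iq=\ell\,\partial_ia(x_K)+O(\varepsilon)$ at the nodes of $K$. Since $[1,L_k(y_1)]=0$, we may subtract from $w_i$ its mean value on $K$ in the leading term. The Poincar\'e inequality then gives \eqref{eq:low1}.

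Next, a Taylor expansion along the lines and $\dive\bu=0$ give, at the nodes of $K$,
\[
\dive I_h\bu=-\frac{\kappa}{(k+1)!}\sum_ir_i^k\,\partial_i^{k+1}u_i(x_K)\,L_k(y_i)+O(\varepsilon^{k+1}).
\]
The terms with $i\ne1$ are orthogonal to $L_k(y_1)$ for the quadrature. The narrow cells fill one third of the volume; they have $r_1=\varepsilon/2$ and carry the sign $(-1)^k$ in $\ell$. The wide cells have $r_1=\varepsilon$ and carry the sign $+1$. Comparing Riemann sums with integrals, we obtain, for some $\kappa'>0$,
\[
(\dive I_h\bu,q)_h=-\kappa'\,\frac{2+(-1/2)^k}{3}\,\varepsilon^k\|a\|^2+O(\varepsilon^{k+1}).
\]
For $\bv\in\bV_h$ we have $(\dive\bv,q)_h=0$. Taking $\bw=I_h\bu-\bv$ in \eqref{eq:low1} gives $\|\nabla(I_h\bu-\bv)\|\ge c\varepsilon^{k-1}$.

\emph{Case 2.} We divide $\Omega$ into cubes of side $2r$. Each cube is split into the concentric cube of side $r$ and the six truncated pyramids which join the corresponding facets. In the cube with center $x_0$, we consider the cell $K$ given by
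\[
F_K(y)=x_0+r\tau\,(1,y_2,y_3),\qquad\tau=(3+y_1)/4 .
\]
For this cell,
\[
\bn_1=r^2\tau^2(1,0,0),\qquad
\bn_2=\tfrac14r^2\tau(-y_2,1,0),\qquad
\bn_3=\tfrac14r^2\tau(-y_3,0,1).
\]
Let $y^*=(\xi_1,\xi_1,\xi_1)$, which lies in the interior of $\hK$ since $k\ge2$. Let $e=(1,\xi_1,\xi_1)$ and $B=(e\cdot\nabla)^{k-1}u_1/(k-1)!$. As above, $B\not\equiv0$.

Let $\bP$ be the Taylor polynomial of $\bu$ of degree $k-1$ at $x_0$. It is divergence-free, so $\sum_i\partial_i(\hat\bP\cdot\bn_i)=0$. For $i=2,3$, the polynomial $\hat\bP\cdot\bn_i$ has degree at most $k$ in $y_i$, and it is interpolated exactly on the lines of direction $i$. On the line of direction $1$ through $y^*$, the polynomial $\hat\bP\cdot\bn_1$ has degree at most $k+1$, and its coefficient of $y_1^{k+1}$ is $(r/4)^{k+1}B(x_0)$. Since $\bu-\bP=O(r^k)$ on $K$, we obtain
\[
D_KI_h\bu(y^*)=-\kappa L_k(\xi_1)\,(r/4)^{k+1}B(x_0)+O(r^{k+2}).
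\]
For $\bv\in\bV_h$, taking for $q$ the nodal basis function of $F_K(y^*)$ in \eqref{eq:sbp} gives $D_K\bv(y^*)=0$. Hence, by \eqref{eq:boundD},
\[
r^{k+1}|B(x_0)|\le Cr^{3/2}\|\nabla(I_h\bu-\bv)\|_{L^2(K)}+Cr^{k+2}.
\]
We square this inequality and sum over the cubes. Since $\sum_{x_0}(2r)^3B(x_0)^2$ tends to $\|B\|^2>0$, we get $\|\nabla(I_h\bu-\bv)\|\ge cr^{k-2}$ for $r$ small enough.
\end{proof}

Taking $\bff=-\Delta\bu$, we see that the order $m$ in Theorem \ref{thm:stokes} is sharp in each of the cases of \eqref{def:m}, even for smooth compactly supported solutions. We also see that $\bu_h$ need not converge to $\bu$ in $H^1_0(\Omega)^d$ if $k=1$, or if $k=2$ and $d=3$. In three dimensions, Scheme \eqref{eq:scheme} with a fixed degree therefore converges on all regular sequences of meshes if and only if $k\ge3$.

For $d=k=2$, an edge has a single inner node, whereas Lemma \ref{lem:facet} needs two. We do not know whether the biquadratic scheme converges on all regular quadrilateral meshes.

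\end{document}
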